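\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{ques}[theo]{Question}
\newtheorem*{remk*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Gr}{\Gamma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\Good}{\mathrm{Good}}
\newcommand{\Valid}{\mathrm{Valid}}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
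\renewcommand{\geq}{\geqslant}

\title{Building Flows with Prescribed Subdynamics Using the Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernshteyn and Frisch proved that every countably infinite group $\Gr$ has a free flow on which all infinite finitely generated subgroups act minimally. We determine exactly which families of finitely generated subgroups can be the ones that act totally minimally on a free flow: the only restrictions are the obvious ones. Moreover, the flow can be chosen to be a model of every free nonsingular action of $\Gr$. Alternatively, it can be chosen to be a model of the Bernoulli shift on which the prescribed subgroups act strictly ergodically. We also obtain, for $k\geq 2$ and $h<\log_2 k$, a free subshift of $k^\Gr$ that is strictly ergodic under every infinite finitely generated subgroup and has Hausdorff dimension and, for sofic $\Gr$, entropy at least $h$. The proofs apply the Lov\'asz Local Lemma at infinitely many scales, in such a way that the damage done by one scale to the smaller ones can be repaired.
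\end{abstract}

\maketitle

\section{Introduction}

In this paper $\Gr$ is a countably infinite group and $\one$ is its identity. We let $\N=\{0,1,2,\ldots\}$, and $k\in\N$ also stands for the set $\{0,\ldots,k-1\}$. A \emphd{flow} is a continuous action of $\Gr$ on a nonempty compact metrizable space. The basic examples are the \emphd{shift actions} $\Gr\acts A^\Gr$, where
\[
(\gamma\cdot x)(\delta)=x(\delta\gamma),
\]
and the \emphd{subshifts}, i.e., the nonempty closed invariant subsets of $k^\Gr$. An action is \emphd{free} if no $\gamma\neq\one$ fixes a point.

Let $X$ be a flow. A subgroup $\Delta\leq\Gr$ acts \emphd{minimally} if all its orbits are dense, and \emphd{totally minimally} if all its subgroups of finite index act minimally. It acts \emphd{strictly ergodically} if it acts minimally and preserves exactly one probability measure. We call $X$ a \emphd{model} of a nonsingular action $\Gr\acts(Z,\mu)$ if that action is isomorphic to $\Gr\acts(X,\nu)$ for some probability measure $\nu$ on $X$.

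Free subshifts exist over every $\Gr$ by a theorem of Gao, Jackson, and Seward \cite{GJS}, and Seward and Tucker-Drob \cite{ST} found ones with invariant probability measures. Aubrun, Barbieri, and Thomass\'e \cite{ABT} reproved the existence theorem using the Lov\'asz Local Lemma (the LLL). Bernshteyn \cite{Ber1} then used the LLL to make the Hausdorff dimension and the sofic entropy of a free subshift of $k^\Gr$ arbitrarily close to $\log_2k$.

Later work asked how much more can be required of a free flow, in two directions. The first concerns measures. Weiss \cite{Wei} showed that every free measure-preserving action has a minimal model, and Zucker \cite{Zuc} showed that a single minimal flow models them all; see also Elek \cite{Ele}. Recently Hartman and Zimhoni \cite{HZ} constructed a minimal model for each free nonsingular action, and a common one for the free stationary actions of a fixed random walk. For $\Gr=\mathbb Z$, every free ergodic action even has a strictly ergodic model, by the theorem of Jewett \cite{Jew} and Krieger \cite{Kri}. Seward \cite[Question~5.4]{Buz} asked about uniquely ergodic models over free groups.

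The second direction concerns subgroups. Frisch, Seward, and Zucker \cite{FSZ} built free flows on which countably many given infinite normal subgroups act minimally. Bernshteyn and Frisch \cite{BF} removed the normality assumption, which had left the problem open even for cyclic subgroups of free groups. Their theorem makes every listed subgroup act minimally. It does not control the remaining subgroups, and it does not provide an invariant measure. This suggests two questions.

\begin{ques}\label{q:which}
Which families of subgroups can be exactly the ones that act (totally) minimally on a free flow?
\end{ques}

\begin{ques}\label{q:meas}
Which measurable actions have models with such subdynamics? Can the subgroups be made to act strictly ergodically?
\end{ques}

We answer both questions for finitely generated subgroups and total minimality.

\begin{theo}\label{theo:class}
Let $\mathscr A$ be a nonempty family of finitely generated subgroups of $\Gr$. The following are equivalent:
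\begin{enumerate}[label=\normalfont(\roman*)]
\item\label{i:exists} on some free flow, the finitely generated subgroups that act totally minimally are exactly the members of $\mathscr A$;
\item\label{i:closed} the members of $\mathscr A$ are infinite, and $\mathscr A$ is closed under conjugation, under passing to subgroups of finite index, and under passing to finitely generated overgroups;
\item\label{i:univ} there is a free flow that is a model of every free nonsingular action of $\Gr$, on which the members of $\mathscr A$ act totally minimally and no other finitely generated subgroup acts minimally;
\item\label{i:se} there is a free flow that is a model of the Bernoulli shift $([0;1]^\Gr,\lambda^\Gr)$, on which all finite-index subgroups of members of $\mathscr A$ act strictly ergodically and no finitely generated subgroup outside $\mathscr A$ acts minimally.
\end{enumerate}
\end{theo}

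Here $\lambda$ is Lebesgue measure. For example, in a free group, any nonempty conjugation-invariant set of maximal cyclic subgroups is the exact set of maximal cyclic subgroups that act minimally on some free flow. Our second theorem shows that the large free subshifts of \cite{Ber1} can be given very strong recurrence properties.

\begin{theo}\label{theo:large}
Let $k\geq2$ and $0\leq h<\log_2k$. There is a free subshift $Y\subseteq k^\Gr$ such that:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\Gr$ and all its infinite finitely generated subgroups act strictly ergodically on $Y$;
\item the Hausdorff dimension of $Y$ is at least $h$;
\item if $\Gr$ is sofic, then the entropy of $Y$ is at least $h$ for every sofic approximation.
\end{enumerate}
\end{theo}

In particular, if $\Gr$ is torsion-free, then every element other than $\one$ acts on $Y$ as a strictly ergodic homeomorphism. The subshifts of large sofic entropy in \cite{Ber1} were not shown to be minimal even for $\Gr$ itself.

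Both statements follow from Theorems~\ref{theo:univ} and~\ref{theo:equi}, in which subgroups are replaced by arbitrary families of finite sets, as in \cite{BF}. The proofs impose one local rule at each of infinitely many scales. Enforcing a rule at a large scale breaks the rules at smaller scales. We therefore work with rules that can be \emph{repaired}: whatever a configuration looks like, the LLL corrects it near the places where a stricter form of the rule fails. The rules are enforced from the largest scale down, and the scales are so far apart that every repair takes place in a finite cluster.

Several ingredients come from earlier work. Handling the exceptional set of an LLL instance one finite cluster at a time goes back to Beck \cite{Bec}; see also \cite{FG}. Bernshteyn and Frisch \cite{BF} also use finite clusters, and they insert patterns in the input of a continuous map rather than in its output, as we do. Inserting patterns on sparse sets to obtain minimal models is the method of \cite{Wei,Zuc,Ele}. Iterated applications of the LLL over Bernoulli shifts appear in \cite{Ber2}, and concentration is combined with the LLL to control averages over arbitrary finite sets in \cite{Ber3}. Our test for freeness is adapted from \cite{ABT}.

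Some cases of Questions~\ref{q:which} and~\ref{q:meas} are not settled here. We treat only countably many subgroups at a time, we do not classify the subgroups that act minimally but not totally minimally, and we do not decide which other measure-preserving actions can replace the Bernoulli shift in Theorem~\ref{theo:class}\ref{i:se}.

\section{Preliminaries}

\subsection{Basic definitions and notation}

Elements of $\Gr$ are also called \emphd{sites}. Fix a proper right-invariant metric on $\Gr$ with values in $\N$, and let $B_r$ be the closed ball of radius $r$ around $\one$. The sets $B_r$ are finite and symmetric, $B_rB_s\subseteq B_{r+s}$, and $B_rD$ is the $r$-neighborhood of a set $D$. Note that $(\delta\cdot x)|_S$ is determined by $x|_{S\delta}$.

Given an action $\Gr\acts Z$ and a function $f\colon Z\to A$, we define the equivariant map $\pi_f\colon Z\to A^\Gr$ by $\pi_f(z)(\gamma)=f(\gamma\cdot z)$.

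Our alphabets are countable products $A=\prod_j\Sigma_j$ of finite linearly ordered sets, ordered lexicographically. A point $z\in A^\Gr$ thus consists of \emphd{layers} $z_j\in\Sigma_j^\Gr$. A function on $A^\Gr$ is \emphd{local} if it depends on finitely many layers at finitely many sites.

\subsection{Hausdorff dimension and entropy}

We follow the conventions of \cite{Ber1}. An enumeration of $\Gr$ determines a metric on $k^\Gr$ whose balls are the cylinders that fix the values at the first $n$ sites, such a ball having diameter $2^{-n}$. Hausdorff dimension refers to this metric. Our bounds hold for every enumeration.

A \emphd{sofic approximation} is a sequence of maps $\Gr\times V_n\to V_n$, with $V_n$ finite and nonempty, that has the following property. For every finite $R\subseteq\Gr$, the proportion of \emphd{$R$-proper} points tends to $1$, where $v$ is $R$-proper if $\one\cdot v=v$, the map $\gamma\mapsto\gamma\cdot v$ is injective on $R$, and $\gamma\cdot(\delta\cdot v)=(\gamma\delta)\cdot v$ for $\gamma,\delta\in R$. Since $\Gr$ is infinite, $|V_n|\to\infty$. For a subshift $Y$, a finite set $F\subseteq\Gr$, and $\eta>0$, a map $f\colon V_n\to k$ is an \emphd{$(\eta,F)$-approximate $Y$-coloring} if the pattern $(f(\gamma\cdot v))_{\gamma\in F}$ extends to a point of $Y$ for all but at most $\eta|V_n|$ points $v$. If there are $N_n(\eta,F)$ such maps, the \emphd{entropy} of $Y$ is
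\[
\inf_{\eta,F}\ \limsup_{n\to\infty}\ \frac{\log_2N_n(\eta,F)}{|V_n|}.
\]
For $0<\alpha\leq1/2$, a Hamming ball of radius $\alpha n$ in $k^n$ has at most $2^{\beta(\alpha)n}$ elements, where
\[
\beta(\alpha)=-\alpha\log_2\alpha-(1-\alpha)\log_2(1-\alpha)+\alpha\log_2k.
\]
The function $\beta$ is increasing on $(0,1/2]$ and tends to $0$ as $\alpha\to0$.

\subsection{The Lov\'asz Local Lemma and concentration}

The following is \cite[Lemma~5.1.1]{AS} with all weights equal to $2p$.

\begin{theo}[Erd\H os--Lov\'asz \cite{EL}]\label{theo:LLL}
Consider a family of events, each determined by finitely many variables from a collection of independent random variables. Suppose that each event has probability at most $p$ and shares a variable with at most $d$ others, where $d\geq1$ and $4pd\leq1$. Then the probability that none of $n$ given events occurs is at least $(1-2p)^n$.
\end{theo}

If each variable has finitely many possible values, compactness then yields an assignment of possible values that avoids all the events. We also need a special case of Bernshteyn's measurable LLL.

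\begin{theo}[{\cite[Theorem~2.20]{Ber4}}]\label{theo:MLLL}
Let $\Gr\acts Z$ be a free Borel action on a standard Borel space, and let $\mu$ be a quasi-invariant probability measure on $Z$. Let $C$ and $S\subseteq\Gr$ be nonempty finite sets. Suppose that $\mathscr B\subseteq C^S$ has uniform probability $p$, where $p|S|^{16}\leq2^{-15}$. Then there is a Borel map $t\colon Z\to C$ with $\pi_t(z)|_S\notin\mathscr B$ for almost all $z$.
\end{theo}

The hypothesis in \cite{Ber4} is $p(d+1)^8\leq2^{-15}$, and here each constraint meets at most $d=|S|^2-1$ others.

A \emphd{test} of \emphd{size} $m$ and \emphd{spread} $s$ is an average of $m$ functions with values in $[0;1]$, called its summands, such that each summand uses at most $s$ variables and each variable is used by at most $s$ summands. If the variables are independent, then McDiarmid's inequality \cite{McD} gives, for such a test $g$,
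\begin{equation}\label{eq:conc}
\Pb\big[\,|g-\E g|\geq\epsilon\,\big]\leq2\exp(-2\epsilon^2m/s^3).
\end{equation}
Indeed, $g$ involves at most $sm$ variables, and each of them affects it by at most $s/m$.

\section{Main definitions and results}

\subsection{Minimality, equidistribution, and transversality}

Let $X$ be a flow. For $T\subseteq\Gr$, we call $X$ \emphd{$T$-minimal} if $T\cdot x$ is dense for all $x\in X$. Let $\F$ be a family of nonempty finite subsets of $\Gr$. Following \cite{BF}, we call $X$ \emphd{$\F$-minimal} if for every nonempty open $U\subseteq X$ there is $F\in\F$ such that $F\cdot x$ meets $U$ for all $x\in X$. Given an invariant probability measure $\mu$ with full support, we call $(X,\mu)$ \emphd{$\F$-equidistributed} if
\[
\inf_{F\in\F}\ \sup_{x\in X}\ \bigg|\frac1{|F|}\sum_{\gamma\in F}f(\gamma\cdot x)-\int f\,d\mu\bigg|=0\qquad\text{for all continuous }f\colon X\to\mathbb R.
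\]
Both properties pass to factors.

For the rest of the paper, $(\F_n)_{n\geq1}$ denotes a sequence of families of nonempty finite subsets of $\Gr$, and $(T_i)_{i\geq1}$ a sequence of subsets of $\Gr$ that contain $\one$. The two sequences are \emphd{transverse} if for all $n$ and $i$, all finite $K\subseteq\Gr$, and all $\eta>0$, there is $F\in\F_n$ such that
\[
|F\delta\cap K(T_1\cup\dots\cup T_i)|\leq\eta|F|\qquad\text{for all }\delta\in\Gr.
\]
For nonempty $K$ this forces $|F|\geq1/\eta$. When all $T_i$ equal $\{\one\}$, transversality says just that each $\F_n$ contains arbitrarily large sets. Write $[\Delta]^{<\infty}$ for the family of nonempty finite subsets of $\Delta$.

\begin{prop}\label{prop:basic}
The following statements hold.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $(X,\mu)$ is $\F$-equidistributed, then $X$ is $\F$-minimal.
\item Let $\Delta\leq\Gr$. If $X$ is $[\Delta]^{<\infty}$-minimal, then $\Delta$ acts minimally. If $(X,\mu)$ is $[\Delta]^{<\infty}$-equidistributed, then $\Delta$ acts strictly ergodically.
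\item\label{p:trans} Let $\Delta_n$ and $T_i$ be subgroups such that no finite-index subgroup of any $\Delta_n$ is conjugate to a subgroup of any $T_i$. Then $([\Delta_n]^{<\infty})_n$ and $(T_i)_i$ are transverse.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), use a nonzero function $f\geq0$ that vanishes outside the given open set. The first part of (ii) is immediate. For the second, a $\Delta$-invariant measure gives the same integral to $f$ and to its average over any $F\in[\Delta]^{<\infty}$, so it equals $\mu$.

For (iii), fix $n$, $i$, and $K$. The finitely many subgroups $\Delta_n\cap\kappa T_j\kappa^{-1}$ with $\kappa\in K$ and $j\leq i$ have infinite index in $\Delta_n$. By Neumann's lemma \cite{Neu}, finitely many of their cosets never cover $\Delta_n$. Hence there are arbitrarily large $F\subseteq\Delta_n$ such that, for distinct $\gamma,\gamma'\in F$, the element $\gamma'\gamma^{-1}$ lies in none of these subgroups. Each $F\delta$ then meets each $\kappa T_j$ at most once, so $|F\delta\cap K(T_1\cup\dots\cup T_i)|\leq i|K|$.
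\end{proof}

\subsection{The main results}

\begin{theo}\label{theo:univ}
If $(\F_n)$ and $(T_i)$ are transverse, then there is a free zero-dimensional flow $X$ such that:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $X$ is $\F_n$-minimal for every $n$ and is not $T_i$-minimal for any $i$;
\item for every free Borel action $\Gr\acts Z$ on a standard Borel space and every probability measure $\mu$ on $Z$, there is an equivariant Borel injection of an invariant $\mu$-conull Borel set into $X$.
\end{enumerate}
\end{theo}

\begin{theo}\label{theo:equi}
Let $(\F_n)$ and $(T_i)$ be transverse, let $k\geq2$, and let $0\leq h<\log_2k$. Then there is a zero-dimensional flow $X$ with a fully supported invariant probability measure $\mu$ such that:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $(X,\mu)$ is $\F_n$-equidistributed for every $n$, and $X$ is not $T_i$-minimal for any $i$;
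\item $(X,\mu)$ is isomorphic to the Bernoulli shift $([0;1]^\Gr,\lambda^\Gr)$;
\item $X$ factors onto a free subshift $Y\subseteq k^\Gr$ whose Hausdorff dimension and, if $\Gr$ is sofic, entropy for every sofic approximation are at least $h$. In particular, $X$ is free.
\end{enumerate}
\end{theo}

We now deduce the theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{theo:class}]
Each of \ref{i:univ} and \ref{i:se} implies \ref{i:exists}.

Assume \ref{i:exists}. A free flow is infinite, so finite subgroups do not act minimally. Total minimality clearly passes to conjugates and to subgroups of finite index. It also passes to overgroups, because a finite-index subgroup of an overgroup of $\Delta$ contains a finite-index subgroup of $\Delta$. So \ref{i:closed} holds.

Assume \ref{i:closed}. Let $(\Delta_n)$ list $\mathscr A$, and let $(T_i)$ list the other finitely generated subgroups, with repetitions if necessary. If a finite-index subgroup of $\Delta_n$ were conjugate into $T_i$, then $T_i$ would belong to $\mathscr A$. Thus Proposition~\ref{prop:basic}\ref{p:trans} applies, and Theorems~\ref{theo:univ} and~\ref{theo:equi} give \ref{i:univ} and \ref{i:se}.
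\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:large}]
Apply Theorem~\ref{theo:equi} with $T_i=\{\one\}$ and the families $[\Delta]^{<\infty}$, where $\Delta$ is $\Gr$ or an infinite finitely generated subgroup. The factor $Y$ has the required properties.
\end{proof}

Theorem~\ref{theo:equi} also adds a measure to the disjointness theorem of \cite{BF}, by the same reduction as there. Two flows are \emphd{disjoint} if no proper closed invariant subset of their product projects onto both.

\begin{corl}
Let $W$ be a flow such that, for every nonempty open $V\subseteq W$, the set $V\cap\gamma^{-1}V$ is nonempty for infinitely many $\gamma$. Then the subshift $Y$ in Theorem~\ref{theo:large} can be chosen disjoint from $W$.
\end{corl}

\begin{proof}
For nonempty $V$ in a countable base, let $\F_V$ consist of the nonempty finite sets $F$ with $F\cdot V'\subseteq V$ for some nonempty open $V'$. Given such $F$ and $V'$, choose $\gamma\notin F^{-1}F$ with $V'\cap\gamma^{-1}V'\neq\varnothing$. Then $F\cup F\gamma$ belongs to $\F_V$ and is twice as large. So we may add the families $\F_V$ to those used in the proof of Theorem~\ref{theo:large}.

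Let $J\subseteq Y\times W$ be closed and invariant and project onto $W$. Given nonempty open $U\subseteq Y$, take $F\in\F_V$ such that $F\cdot y$ meets $U$ for all $y$. Take $(y,w)\in J$ with $F\cdot w\subseteq V$. Some translate of $(y,w)$ lies in $U\times V$. Hence $J=Y\times W$.
\end{proof}

\begin{remk*}
The null set in Theorem~\ref{theo:univ} cannot be omitted. Let $\Gr$ be the free group on $a$ and $b$. By Marks \cite[Theorem~1.6]{Mar}, every Borel subset of the free part of $\N^\Gr$ either contains an $\langle a\rangle$-orbit or misses a $\langle b\rangle$-orbit. Applying this to the preimage of a nonempty proper clopen set, we see that there is no equivariant Borel map from this free part to an infinite zero-dimensional flow on which both $\langle a\rangle$ and $\langle b\rangle$ act minimally.
\end{remk*}

\section{Repairing local rules}\label{sec:repair}

Let $A=\prod_j\Sigma_j$ be an alphabet. A \emphd{rule} consists of finite sets $\one\in S\subseteq E\subseteq\Gr$, a finite set $I$ of layers, and two sets $\Good\subseteq\Valid\subseteq A^\Gr$, membership in which depends only on the layers in $I$ at the sites in $S$. The set of \emphd{defects} of $z\in A^\Gr$ is
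\[
D(z)=\{\delta\in\Gr:\delta\cdot z\notin\Good\}.
\]
As part of the definition, we require the \emphd{repair property}:
\begin{quote}
For every $z\in A^\Gr$, there is $y\in A^\Gr$ with $\Gr\cdot y\subseteq\Valid$ that differs from $z$ only in the layers in $I$ and only at sites in $ED(z)$.
\end{quote}
Call two sites \emphd{adjacent} if they lie in a common set $S\delta$, i.e., if one lies in $SS^{-1}$ times the other. The \emphd{clusters} of $z$ are the connected components of $ED(z)$. We call $z$ \emphd{regular} if every cluster is finite and the map $z\colon\Gr\to A$ is injective on every cluster. Let $C_z(v)$ be the cluster of $v$ if $v\in ED(z)$, and $\{v\}$ otherwise.

\begin{lemma}\label{lemma:repair}
There is an equivariant map $\tau$, defined on the regular points, such that:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\Gr\cdot\tau(z)\subseteq\Valid$, and $\tau(z)$ differs from $z$ only in the layers in $I$ at sites in $ED(z)$;
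\item\label{r:local} Suppose that $n\geq\max I$ and that the layers up to $n$ of $z$ distinguish the sites of $C_z(v)$. If a regular point $z'$ agrees with $z$ in the layers up to $n$ on $SE^{-1}SS^{-1}C_z(v)$, then $\tau(z')(v)$ and $\tau(z)(v)$ agree in the layers up to $n$.
\end{enumerate}
In particular, $\tau$ is continuous on its domain.
\end{lemma}

\begin{proof}
Let $C$ be a cluster of $z$. A \emph{filling} of $C$ is a change of the layers in $I$ on $C$ such that the resulting point $\tilde z$ satisfies $\delta\cdot\tilde z\in\Valid$ whenever $S\delta$ meets $C$. Such a set $S\delta$ meets no other cluster, so the point $y$ given by the repair property restricts to a filling.

Order $C$ by the values of $z$. This orders the finitely many fillings lexicographically. Let $\tau(z)$ be obtained by using the first filling of every cluster. This definition is equivariant. If $S\delta$ meets a cluster, then $\delta\cdot\tau(z)\in\Valid$ by construction. Otherwise $\delta\notin D(z)$ and nothing has changed on $S\delta$. This proves (i).

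In (ii), put $C=C_z(v)$. The points $z$ and $z'$ have the same defects in $E^{-1}SS^{-1}C$, so $ED(z)$ and $ED(z')$ have the same intersection with $SS^{-1}C$. Thus either $v$ lies in neither set, or $C$ is a cluster of both points. In the latter case $C$ has the same order and the same fillings for both.
\end{proof}

\section{Proof of Theorem~\ref{theo:univ}}

\subsection{Markers}

Fix integers $q,L\geq1$ and a finite set $F\subseteq\Gr$. For a function $a\colon\Gr\to\{0,\ldots,q\}$, whose \emph{support} is the set where it is nonzero, consider the following conditions at a site $\delta$:
\begin{enumerate}[label=(M\arabic*)]
\item if $a(\delta)\neq0$, then $a$ vanishes on the rest of $B_L\delta$;
\item $a$ takes each of the values $1,\ldots,q$ on $F\delta$;
\item at least half of the sites of $F\delta$ are at distance more than $L$ from the support of $a$.
\end{enumerate}

\begin{lemma}\label{lemma:markers}
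For all $q$, $L$, and $\epsilon>0$, the following holds if $|F|$ is large enough.
\begin{enumerate}[label=\normalfont(\roman*)]
\item\label{m:comb} Let $N\subseteq\Gr$, and for $\delta\in N$ let $F_\delta\subseteq F\delta$ have at least $|F|/2$ elements. Then some function $a$ supported in $\bigcup_{\delta\in N}F_\delta$ satisfies {\normalfont(M1)} and {\normalfont(M3)} everywhere and takes all the values $1,\ldots,q$ on each $F_\delta$.
\item\label{m:meas} Let $\Gr\acts Z$ be a free Borel action with a quasi-invariant probability measure $\mu$. Then there is a Borel map $f\colon Z\to\{0,\ldots,q\}$ such that $\pi_f(z)$ satisfies {\normalfont(M1)--(M3)} everywhere for almost all $z$, and $\pi_f(z)$ vanishes on $B_L$ with probability at least $1-\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=|F|$, $w=\lceil|B_L|/\epsilon\rceil$, $q'=wq$, and $M=4q'|B_L|$. Given $t\colon\Gr\to\{1,\ldots,M\}$, call $v$ \emph{active} if $t(v)\leq q'$. Let $a_t(v)=t(v)$ if $v$ is active and no other site of $B_Lv$ is, and let $a_t(v)=0$ otherwise. Then $a_t$ satisfies (M1) everywhere.

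Let $F'\subseteq F\delta$ have at least $m/2$ elements. Say that $(\delta,F')$ \emph{fails} if $a_t$ omits one of the values $1,\ldots,q'$ on $F'$, or if more than half of $F\delta$ is within distance $L$ of an active site. This depends only on $t|_{B_LF\delta}$.

Let $t$ be uniformly random. At any site, $a_t$ takes any given value in $\{1,\ldots,q'\}$ with probability at least $1/(2M)$. The set $F'$ contains at least $m/(2|B_{2L}|)$ sites with pairwise disjoint $L$-neighborhoods. Also, the proportion of sites of $F\delta$ within distance $L$ of an active site is a test of size $m$, spread $|B_L|$, and mean at most $1/4$. By \eqref{eq:conc}, the probability of failure is at most
\[
q'\exp\Big(-\frac{m}{4M|B_{2L}|}\Big)+2\exp\Big(-\frac{m}{8|B_L|^3}\Big).
\]
This is exponentially small in $m$, while $|B_LF|\leq|B_L|m$. So for large $m$, Theorems~\ref{theo:LLL} and~\ref{theo:MLLL} both apply.

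For (i), take $F'=F_\delta$ when $\delta\in N$ and $F'=F\delta$ otherwise, and choose $t$ with no failures. Obtain $a$ from $a_t$ by setting it to $0$ outside $\bigcup F_\delta$ and wherever it exceeds $q$.

For (ii), Theorem~\ref{theo:MLLL} gives a Borel map $f'\colon Z\to\{0,\ldots,q'\}$ such that $\pi_{f'}(z)$ almost surely satisfies (M1)--(M3) everywhere, with $q'$ in place of $q$. Split the nonzero values into $w$ groups of size $q$. At most $|B_L|$ groups are represented in $\pi_{f'}(z)|_{B_L}$, so some group is represented with probability at most $|B_L|/w\leq\epsilon$. Rename its values $1,\ldots,q$ and replace all other values by $0$.
\end{proof}

\subsection{The rules}

Fix a map $n\mapsto\iota(n)$ on the positive integers that takes every positive value infinitely often. We define the layers $n=1,2,\ldots$ recursively, starting with $r_0=0$. Put
\[
\rho_n=8(n-1)r_{n-1}+n,\qquad L_n=10\rho_n.
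\]
An \emphd{$n$-patch} is the restriction to $B_{\rho_n}$ of a tuple $(z_1,\ldots,z_{n-1})$ of layers that have no defects for the rules already defined. Number the $n$-patches $1,\ldots,q_n$. (For $n=1$ there is one patch, the empty one.) By transversality, we can choose $F_n\in\F_{\iota(n)}$ large enough for Lemma~\ref{lemma:markers} with parameters $q_n$, $L_n$, $2^{-n}$, and such that
\begin{equation}\label{eq:trans1}
|F_n\delta\cap B_{L_n}(T_1\cup\dots\cup T_n)|\leq|F_n|/2\qquad\text{for all }\delta\in\Gr.
\end{equation}
Choose $r_n\geq L_n$ with $B_{L_n}F_n\subseteq B_{r_n}$. The sequence $(r_n)$ is increasing, and $\rho_n\geq8r_{n-1}$.

The $n$-th layer is a triple $z_n=(a_n,c_n,b_n)$. Its \emph{marker} $a_n$ takes values in $\{0,\ldots,q_n\}$, its \emph{color} $c_n$ in a set of size $|B_{L_n}|$, and its \emph{payload} $b_n$ in $\{0,1\}^n$. Besides (M1)--(M3) for $a_n$, with parameters $q_n$, $L_n$, $F_n$, we consider the following condition at $\delta$:
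\begin{enumerate}
\item[(C)] $c_n(\delta)\neq c_n(v)$ for all $v\in B_{L_n}\delta\setminus\{\delta\}$.
\end{enumerate}
The $n$-th rule has $S=B_{r_n}$, $E=B_{3r_n}$, and $I=\{n\}$. A point is in $\Good$ if (M1), (M2), (M3), and (C) hold at $\one$, and it is in $\Valid$ if (M1), (M2), and (C) hold at $\one$. Layers without defects exist, by Lemma~\ref{lemma:markers}\ref{m:comb} and greedy coloring, and their payloads are arbitrary.

\begin{claim}
The $n$-th rule has the repair property.
\end{claim}

\begin{proof}
We drop the subscript $n$. Let $D$ be the set of defects. Recoloring the sites of $D$ greedily restores (C) everywhere.

Let $a'$ equal $0$ on $B_rD$ and equal $a$ elsewhere. Then $a'$ satisfies (M1) everywhere. It also satisfies (M3) everywhere: for $\delta\notin D$ because $a$ does, and for $\delta\in D$ because $a'$ vanishes on $B_LF\delta$. Let $N$ be the set of $\delta$ such that $F\delta$ meets $B_rD$. It contains $D$, and $a'$ satisfies (M2) outside $N$.

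For $\delta\in N$, let $F_\delta$ consist of the sites of $F\delta$ at distance more than $L$ from the support of $a'$. Apply Lemma~\ref{lemma:markers}\ref{m:comb} to these sets to get a function $a''$. Then $a'+a''$ satisfies (M1) and (M2) everywhere. It agrees with $a$ outside $B_{3r}D$, since $F\delta\subseteq B_{3r}D$ for $\delta\in N$.
\end{proof}

\subsection{Planting patches}

Let $A$ be the product of the alphabets of all the layers, and let $\tau_n$ be the partial map given by Lemma~\ref{lemma:repair} for the $n$-th rule. Define an equivariant partial map $\sigma_n$ on $A^\Gr$ in two steps. First apply $\tau_n$. Then, for every site $v$ at which the repaired marker $a_n$ is nonzero, overwrite the layers below $n$ on $B_{\rho_n}v$ so that the $v$-shift of the result extends the $n$-patch numbered $a_n(v)$. By (M1), these balls are disjoint. Put
\[
\Phi_n=\sigma_1\circ\dots\circ\sigma_n,\qquad\Phi_0=\mathrm{id}.
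\]
Thus the largest scale is processed first, and $\sigma_j$ does not change the layers above $j$. Call $z\in A^\Gr$ \emphd{clean} if it has no defects for any of the rules.

\begin{claim}\label{claim:defined}
If $z$ is clean, then $\Phi_n(z)$ is defined. All clusters that arise in its computation have diameter at most $L_n$, and the $n$-th layer distinguishes the sites of each of them.
\end{claim}

\begin{proof}
The map $\tau_n$ fixes $z$. Let $j<n$, and suppose that $\sigma_n,\ldots,\sigma_{j+1}$ have been applied. For $j<i\leq n$, let $M_i$ be the support of the repaired marker $a_i$. Distinct sites of $M_i$ are more than $10\rho_i$ apart. The $j$-th layer has been changed only on the sets $B_{\rho_i}M_i$. Since $4r_j\leq\rho_i$, all clusters for the $j$-th rule lie in $U_n$, where
\[
U_l=\bigcup_{j<i\leq l}B_{2\rho_i}M_i.
\]
Adjacent sites are at distance at most $2r_j$. We show by induction on $l\geq j$ that the components of $U_l$, formed using steps of length at most $2r_j$, have diameter at most $L_l$. The set $U_j$ is empty.

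Let $l>j$. A component of $U_l$ that misses $B_{2\rho_l}M_l$ is a component of $U_{l-1}$. Now consider a path in $U_l$ that starts in $B_{2\rho_l}v$, where $v\in M_l$. Suppose it leaves this ball and moves in $U_{l-1}$. By the inductive hypothesis, it then stays within distance $2\rho_l+2r_j+L_{l-1}$ of $v$. One more step keeps it within distance
\[
2\rho_l+4r_j+L_{l-1}\leq2\rho_l+5r_{l-1}\leq3\rho_l
\]
of $v$. So it cannot enter $B_{2\rho_l}v'$ for another $v'\in M_l$. The component therefore lies in $B_{3\rho_l}v$, which completes the induction.

The $n$-th layer has not been changed and satisfies (C). It therefore distinguishes the sites of every cluster, and $\sigma_j$ can be applied.
\end{proof}

\begin{claim}\label{claim:local}
Let $z$ be clean, and let $\Phi_{n-1}$ be defined at $z'$. If $z$ and $z'$ agree on $B_{\rho_n}$ in the layers below $n$, then $\Phi_{n-1}(z)$ and $\Phi_{n-1}(z')$ agree on $B_n$ in those layers.
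\end{claim}

\begin{proof}
Run the two computations side by side, and consider only the layers below $n$. Suppose that, just before $\sigma_j$ is applied, the two points agree on $B_{R+8r_{n-1}}$. Use Claim~\ref{claim:defined} for the computation of $\Phi_{n-1}(z)$ together with Lemma~\ref{lemma:repair}\ref{r:local}. Since $L_{n-1}+6r_j\leq7r_{n-1}$, the two points agree on $B_{R+r_{n-1}}$ after $\tau_j$. Since $\rho_j\leq r_{n-1}$, they agree on $B_R$ after the patches are planted. There are $n-1$ steps, and $\rho_n=8(n-1)r_{n-1}+n$.
\end{proof}

\begin{claim}\label{claim:limit}
Let $z$ be clean, and suppose that for some $i\geq1$ the marker $a_n$ vanishes on $B_{L_n}$ for all $n>i$. Then $x=\lim_n\Phi_n(z)$ exists, and $x_n(\one)=z_n(\one)$ for all $n\geq i$.
\end{claim}

\begin{proof}
For $n>i$, the point $\sigma_n(z)$ agrees with $z$ on $B_{\rho_n}$, and it agrees with $z$ everywhere in the layers from $n$ on. By Claim~\ref{claim:local}, $\Phi_n(z)=\Phi_{n-1}(\sigma_n(z))$ agrees with $\Phi_{n-1}(z)$ on $B_n$ in all layers. So the limit exists, and $x(\one)=\Phi_n(z)(\one)$ for $n\geq i$. The $n$-th layer of $\Phi_n(z)$ is $z_n$.
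\end{proof}

\subsection{The flow}

Let $X\subseteq A^\Gr$ be the closure of the set of all limits $\lim_n\Phi_n(z)$, taken over the clean points $z$ for which the limit exists. This set is invariant, and the embedding argument below shows that it is nonempty.

\smallskip
\emph{Freeness.} For clean $z$, every layer of $\Phi_N(z)$ satisfies (C) everywhere, and hence so does every layer of every $x\in X$. If $\one\neq\gamma\in B_{L_n}$, then the $n$-th colors of $x$ and $\gamma\cdot x$ differ at $\one$.

\smallskip
\emph{Minimality.} Fix $l$ and a nonempty open set $U\subseteq X$. It contains a point $x^*=\lim_n\Phi_n(z)$ with $z$ clean. For some $m$, it contains every $x\in X$ that agrees with $x^*$ on $B_m$ in the layers below $m$. Choose $n\geq m$ with $\iota(n)=l$ so large that $\Phi_{n-1}(z)$ agrees with $x^*$ on $B_m$ in these layers.

Let $z'$ be clean, let $N\geq n$, and put $y=\sigma_n\circ\dots\circ\sigma_N(z')$. The restriction of $(z_1,\ldots,z_{n-1})$ to $B_{\rho_n}$ is an $n$-patch. By (M2), there is $\gamma\in F_n$ such that $\gamma\cdot y$ extends this patch. By Claim~\ref{claim:local}, the point $\gamma\cdot\Phi_N(z')=\Phi_{n-1}(\gamma\cdot y)$ agrees with $x^*$ on $B_m$ in the layers below $m$. The existence of such $\gamma\in F_n$ is a closed condition on $\Phi_N(z')$, so it holds throughout $X$. Thus $F_n\cdot x$ meets $U$ for every $x\in X$, and $F_n\in\F_l$.

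\smallskip
\emph{Embedding.} Let $\Gr\acts Z$ and $\mu$ be given. Replacing $\mu$ by a convex combination of all its translates with positive weights, we may assume that it is quasi-invariant. Fix a Borel injection $e\colon Z\to\{0,1\}^\N$. Define a Borel map $f\colon Z\to A$ whose $n$-th component has the following three parts.
\begin{itemize}
\item The marker is given by Lemma~\ref{lemma:markers}\ref{m:meas} with $\epsilon=2^{-n}$.
\item The color is a Borel proper coloring of the graph that joins $u$ to $\gamma\cdot u$ for $\one\neq\gamma\in B_{L_n}$. This graph has degree $|B_{L_n}|-1$, so such a coloring exists by \cite[Proposition~4.6]{KST}.
\item The payload at $u$ consists of the first $n$ bits of $e(u)$.
\end{itemize}
By the Borel--Cantelli lemma and quasi-invariance, there is an invariant conull Borel set of points $u$ for which $\pi_f(u)$ satisfies the hypotheses of Claim~\ref{claim:limit}. On this set, $u\mapsto\lim_n\Phi_n(\pi_f(u))$ is an equivariant Borel map to $X$. For all large $n$, the $n$-th payload of the image at $\one$ consists of the first $n$ bits of $e(u)$. Hence the map is injective.

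\smallskip
\emph{Failure of $T_i$-minimality.} Fix $i$. For $n>i$, apply Lemma~\ref{lemma:markers}\ref{m:comb} with $N=\Gr$ and $F_\delta=F_n\delta\setminus B_{L_n}T_i$, as \eqref{eq:trans1} allows. This gives a clean point $z$ whose marker $a_n$ vanishes on $B_{L_n}T_i$ for all $n>i$. We may take its $i$-th payload to be any constant.

Claim~\ref{claim:limit} applies to $\gamma\cdot z$ for every $\gamma\in T_i$, including $\gamma=\one$. It yields a point of $X$ whose $i$-th payload equals the chosen constant on $T_i$. Let $x$ and $x'$ be obtained in this way from two different constants. Then $x'$ is not in the closure of $T_i\cdot x$. The proof of Theorem~\ref{theo:univ} is complete.

\section{Proof of Theorem~\ref{theo:equi}}

In this section the alphabet is $A=k\times2\times2\times\cdots$, with layers numbered from $0$, and $\Pb$ is the uniform product measure on $A^\Gr$. The action $\Gr\acts(A^\Gr,\Pb)$ is isomorphic to the Bernoulli shift. We consider tests with local summands, regarding the values $z(v)$ at the sites as the variables.

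\subsection{Tests can be repaired}

\begin{lemma}\label{lemma:tests}
Fix $\theta>0$ and integers $s,\ell\geq1$, and put $J=\lceil4s/\theta\rceil$. The following holds for all large $m$. Let $g_1,\ldots,g_\ell$ be tests of size $m$ and spread $s$ that use only sites in a set $S\ni\one$ with $|S|\leq sm+1$. Then there is a rule with this set $S$, with $E=(SS^{-1})^JS$, and with
\[
\Valid=\{z:|g_j(z)-\E g_j|\leq\theta\text{ for all }j\},
\]
such that
\[
\Pb[z\notin\Good]\leq p\coloneqq2\ell(J+1)\exp\big(-\theta^2m/(32s^3)\big).
\]
The same bound holds conditionally on any values of $z$ on a set of sites, provided that in each test at most $\theta m/8$ summands use this set.
\end{lemma}

\begin{proof}
Let $I$ be a finite set of layers on which the tests depend. Given $z$ and a function $t\colon\Gr\to[0;1]$, define a random point $z^t$ as follows: independently for each site $v$, with probability $t(v)$ replace the layers in $I$ at $v$ by fresh uniform values. For a constant $t$, let $g_j^t(z)$ be the expected value of $g_j(z^t)$. This is a test of size $m$ and spread $s$, and its mean is $\E g_j$. Put
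\[
\Good=\big\{z:|g_j^t(z)-\E g_j|\leq\theta/4\text{ for all }j\text{ and all }t\in\{0,1/J,\ldots,1\}\big\}.
\]
Taking $t=0$ shows that $\Good\subseteq\Valid$. The conditioning in the statement moves the mean of each $g_j^t$ by at most $\theta/8$. So both probability bounds follow from \eqref{eq:conc}, applied with deviation $\theta/8$.

To check the repair property, fix $z$ and let $D=D(z)$. Let $\mathrm{dist}$ be the path distance for the adjacency relation of Section~\ref{sec:repair}, and put
\[
t(v)=\max\{0,\ 1-\mathrm{dist}(v,SD)/J\},\qquad y=z^t.
\]
Then $y$ agrees with $z$ outside $ED$. We estimate the expected value of $g_j(\delta\cdot y)$.

If $\delta\in D$, then $t=1$ on $S\delta$, and the expected value is exactly $\E g_j$. Now let $\delta\notin D$. On $S\delta$, the function $t$ differs by at most $1/J$ from the constant $t(\delta)\in\{0,1/J,\ldots,1\}$. Each summand uses at most $s$ sites, so a coupling shows that the expected value is within $s/J\leq\theta/4$ of $g_j^{t(\delta)}(\delta\cdot z)$. As $\delta\cdot z\in\Good$, it is within $\theta/2$ of $\E g_j$.

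The values $y(v)$ are independent. By \eqref{eq:conc}, the event $\delta\cdot y\notin\Valid$ therefore has probability at most $2\ell\exp(-\theta^2m/(2s^3))$. It shares a variable with at most $|S|^2\leq(sm+1)^2$ other such events. For large $m$, Theorem~\ref{theo:LLL} gives a possible value of $y$ that avoids them all.
\end{proof}

\subsection{The construction}

Choose $0<\epsilon\leq1/10$ with $\log_2k-\beta(4\epsilon)\geq h$, and put $\epsilon_n=2^{-n}\epsilon$. List the nonidentity elements of $\Gr$ as $\gamma_1,\gamma_2,\ldots$, and let $\iota$ again take every positive value infinitely often.

For each $n\geq1$ we shall construct a rule by means of Lemma~\ref{lemma:tests}. Denote its data by $S_n$, $E_n$, $J_n$, $p_n$, $\Valid_n$, its defect sets by $D_n(z)$, and its repair map by $\tau_n$. Starting from $Q_0=K_0=\{\one\}$, put
\[
G_n=E_nS_n^{-1}=(S_nS_n^{-1})^{J_n+1},\qquad Q_n=Q_{n-1}G_n^2,\qquad K_n=K_{n-1}\cup S_nQ_n^{-1}.
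\]
Note that $\one\in S_n\subseteq E_n\subseteq G_n\subseteq Q_n$. We shall ensure that
\begin{equation}\label{eq:small}
|Q_n|^5\sqrt{p_n}\leq\epsilon_n^3/32.
\end{equation}

\begin{claim}\label{claim:perc}
Suppose that the first $N$ rules satisfy \eqref{eq:small}. Then, for almost all $z$ and all $j\leq N$, the point $\tau_j\circ\dots\circ\tau_N(z)$ is defined and agrees with $z$ outside $\bigcup_{i=j}^NQ_iD_i(z)$.
\end{claim}

\begin{proof}
Almost surely, the values of $z$ at any two sites differ in infinitely many layers. Each $\tau_i$ changes only finitely many layers, so the injectivity required of regular points always holds. It remains to control the clusters.

Suppose that $\tau_N,\ldots,\tau_{j+1}$ have been applied, and let $\Lambda_i$ be the union of the clusters encountered by $\tau_i$. A defect for the $j$-th rule either belongs to $D_j(z)$ or lies in $S_j^{-1}\Lambda_i$ for some $i>j$. Hence $\Lambda_j\subseteq G_jD_j(z)\cup\bigcup_{i>j}G_j\Lambda_i$. By downward induction,
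\[
\Lambda_j\subseteq\bigcup_{i=j}^NG_jG_{j+1}\cdots G_iD_i(z)\subseteq\bigcup_{i=j}^NQ_iD_i(z).
\]

Call $(i,\delta)$, where $i\leq N$, a \emph{block} with body $Q_i\delta$, and call it \emph{occupied} if $\delta\in D_i(z)$. This event has probability at most $p_i$ and depends only on the sites of the body. Join two blocks if their bodies meet. This graph is locally finite. If $v\in G_j\cdots G_i\delta$, then every site adjacent to $v$ for the $j$-th rule lies in $G_j^2G_{j+1}\cdots G_i\delta\subseteq Q_i\delta$. So an infinite cluster yields an infinite connected set of occupied blocks, and hence an infinite induced path of them.

On an induced path $(i_0,\delta_0),\ldots,(i_l,\delta_l)$, the blocks in even positions have disjoint bodies, and so do those in odd positions. Taking the geometric mean of the two resulting bounds, we see that the path is occupied with probability at most $\prod_{u=0}^l\sqrt{p_{i_u}}$. A block $(i,\delta)$ has at most $|Q_i||Q_{i'}|$ neighbors of the form $(i',\delta')$. The expected number of occupied induced paths of length $l$ that start at $(i_0,\delta_0)$ is therefore at most
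\[
|Q_{i_0}|\bigg(\sum_{i=1}^N|Q_i|^2\sqrt{p_i}\bigg)^l\leq|Q_{i_0}|\,\epsilon^l.
\]
This tends to $0$, so almost surely all clusters are finite.
\end{proof}

Write $z^{[n]}=(z_0,\ldots,z_{n-1})$, and define equivariant partial maps by
\[
\Theta_0(z)=z^{[1]},\qquad\Theta_n(z)=\big(\Theta_{n-1}(\tau_n(z)),\ z^{[n+1]}\big).
\]
Thus $\Theta_N(z)$ has $N+1$ components, which we call \emphd{tracks}. Each track is a configuration over a finite alphabet. For $n\leq N$, the $n$-th track is $(\tau_n\circ\dots\circ\tau_N(z))^{[n]}$. In particular, the first track lies in $k^\Gr$.

Suppose that the rules before the $n$-th have been chosen. By Lemma~\ref{lemma:repair} and Claim~\ref{claim:perc}, the map $\Theta_{n-1}$ is continuous on its domain, which is invariant and conull. Let $\mathscr P_n$ be the finite set of all patterns on $B_n$ with $n$ tracks. For $\phi\in\mathscr P_n$, the set $\{z:\Theta_{n-1}(z)|_{B_n}=\phi\}$ is relatively open in the domain. So there are clopen sets $V_\phi\subseteq A^\Gr$ such that
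\begin{equation}\label{eq:cert}
\Theta_{n-1}(z)|_{B_n}=\phi\ \text{ for \emph{every} }z\in V_\phi\text{ in the domain},\qquad\sum_{\phi\in\mathscr P_n}\Pb[V_\phi]\geq1-\epsilon_n.
\end{equation}
They are pairwise disjoint, since a clopen null set is empty. Let $R_n\ni\one$ be a finite set of sites on which they all depend.

Given a finite set $F$ of size $m$, define tests of size $m$ and spread $s=2|R_n|$ as follows. For $\phi\in\mathscr P_n$, let $g_\phi(z)$ be the proportion of $\gamma\in F$ with $\gamma\cdot z\in V_\phi$. Let $g_*(z)$ be the proportion of $\gamma\in F$ such that
\[
\gamma\cdot z\in V_\phi\quad\text{and}\quad\gamma\gamma_n\cdot z\in V_\psi
\]
for some $\phi$ and $\psi$ whose first tracks differ at $\one$. Apply Lemma~\ref{lemma:tests} to these tests with
\[
\theta=\theta_n\coloneqq\epsilon_n/|\mathscr P_n|,\qquad S=S_n\coloneqq\{\one\}\cup R_nF\cup R_nF\gamma_n.
\]
The parameters $\theta$, $s$, $\ell$, $J$ do not depend on $F$. So $|Q_n|$ is bounded by a polynomial in $m$, whereas $p_n$ is exponentially small in $m$. By transversality, we can choose $F=F_n\in\F_{\iota(n)}$ so large that Lemma~\ref{lemma:tests} applies and \eqref{eq:small} holds, and such that
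\begin{equation}\label{eq:trans2}
|F_n\delta\cap R_n^{-1}K_{n-1}(T_1\cup\dots\cup T_n)|\leq\theta_n|F_n|/16\qquad\text{for all }\delta\in\Gr.
\end{equation}
This defines the $n$-th rule.

Let $\mu_n$ be the distribution of $\Theta_{n-1}(z)|_{B_n}$, a probability measure on $\mathscr P_n$. For a configuration $x$ with at least $n$ tracks, let $e_n(x)$ be the distribution of the first $n$ tracks of $(\gamma\cdot x)|_{B_n}$, where $\gamma\in F_n$ is uniformly random.

\begin{claim}\label{claim:valid}
Let $y\in\Valid_n$ be in the domain of $\Theta_{n-1}$, and let $x=\Theta_{n-1}(y)$. Then:
\begin{enumerate}[label=\normalfont(\alph*)]
\item $e_n(x)$ is within $2\epsilon_n$ of $\mu_n$ in total variation;
\item for some $\gamma\in F_n$, the first track of $x$ takes different values at $\gamma$ and $\gamma\gamma_n$.
\end{enumerate}
\end{claim}

\begin{proof}
By \eqref{eq:cert}, both $e_n(x)$ and $\mu_n$ give each $\phi$ mass at least $\Pb[V_\phi]-\theta_n$. These lower bounds add up to at least $1-2\epsilon_n$, which proves (a).

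By Claim~\ref{claim:perc}, the first track of $\Theta_{n-1}(z)$ differs from $z_0$ at a given site with probability at most $\sum_{i<n}|Q_i|p_i\leq\epsilon$. The values of $z_0$ at two distinct sites differ with probability at least $1/2$. Hence $\E g_*\geq1/2-2\epsilon-2\epsilon_n>\theta_n$. So $g_*(y)>0$, and (b) follows from \eqref{eq:cert}.
\end{proof}

\subsection{The limit}

If $z\in V_\phi$ for some $\phi\in\mathscr P_n$ and $E_nD_n(z)$ misses $R_n$, then $\tau_n(z)\in V_\phi$ as well. In this case the first $n$ tracks of $\Theta_n(z)$ agree with $\Theta_{n-1}(z)$ on $B_n$. Since $|R_n|\leq|S_n|$, the remaining case has probability at most $\epsilon_n+|Q_n|^2p_n\leq2\epsilon_n$.

By the Borel--Cantelli lemma, the limit $\Theta(z)=\lim_N\Theta_N(z)$ exists, track by track, on an invariant conull set. Moreover, its first $n$ tracks agree with $\Theta_{n-1}(z)$ on $B_n$ except with probability $4\epsilon_n$. Let $\mu=\Theta_*\Pb$, let $X$ be the support of $\mu$, and let $Y\subseteq k^\Gr$ be the projection of $X$ to the first track. By Claim~\ref{claim:perc}, almost surely
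\begin{equation}\label{eq:changes}
\text{the $n$-th track of $\Theta(z)$ agrees with $z^{[n]}$ outside }\bigcup_{i\geq n}Q_iD_i(z).
\end{equation}

\smallskip
\emph{Equidistribution and freeness.} For $N\geq n$, the first $n$ tracks of $\Theta_N(z)$ form $\Theta_{n-1}(y)$, where $y=\tau_n\circ\dots\circ\tau_N(z)\in\Valid_n$. So $\Theta_N(z)$ satisfies (a) and (b) of Claim~\ref{claim:valid}. These conditions involve finitely many tracks and sites. They therefore hold for almost all $\Theta(z)$, and hence for \emph{all} $x\in X$.

By (b), $\gamma_n$ fixes no point of $Y$. So $Y$ is free. By (a), for all $x\in X$ the distribution $e_n(x)$ is within $6\epsilon_n$ of the corresponding marginal of $\mu$. Thus the averages over $F_n$ of any local function converge uniformly to its integral as $n\to\infty$. The same follows for every continuous function. Each family $\F_l$ contains $F_n$ for infinitely many $n$, so $(X,\mu)$ is $\F_l$-equidistributed.

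\smallskip
\emph{Isomorphism with the Bernoulli shift.} Since $\sum_i|Q_i|p_i<\infty$, almost surely $\one\notin Q_iD_i(z)$ for all large $i$. By \eqref{eq:changes}, the $n$-th track of $\Theta(z)$ at $\one$ equals $z^{[n]}(\one)$ for all large $n$. So $\Theta(z)$ determines $z(\one)$. By equivariance, $\Theta$ is injective on an invariant conull set.

\smallskip
\emph{Failure of $T_i$-minimality.} Fix $i$, a nonempty finite set $T\subseteq T_i$, and a symbol $a\in k$. Let $\mathscr E_i$ be the event that $z_0=a$ on $T$. For $n>i$, let $\mathscr E_n$ be the event that $D_n(z)$ misses $Q_n^{-1}T$. For every $n\geq i$, the event $\mathscr E_n$ depends only on the sites in $K_nT$, and these sets increase with $n$.

Let $n>i$, and condition on any values of $z$ on $K_{n-1}T$. For each $\delta$ and each test $g$ of the $n$-th rule, \eqref{eq:trans2} shows that at most $\theta_n|F_n|/8$ summands of $g(\delta\cdot z)$ use these sites. By Lemma~\ref{lemma:tests}, each event $\delta\in D_n(z)$ still has probability at most $p_n$. Also $4p_n|S_n|^2\leq1$. By Theorem~\ref{theo:LLL}, the conditional probability of $\mathscr E_n$ is at least $(1-2p_n)^{|Q_n||T|}$. Therefore
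\[
\Pb\bigg[\bigcap_{n\geq i}\mathscr E_n\bigg]\geq k^{-|T|}\prod_{n>i}(1-2p_n)^{|Q_n||T|}>0.
\]
On this event, \eqref{eq:changes} shows that layer $0$ of the $(i+1)$-st track of $\Theta(z)$ equals $a$ on $T$. By compactness, $X$ contains a point $x^a$ for which this layer equals $a$ on all of $T_i$. Since $\one\in T_i$, the point $x^1$ is not in the closure of $T_i\cdot x^0$.

\subsection{The size of $Y$}

Let $\xi(z)$ be the first track of $\Theta(z)$. Almost surely $\xi(z)\in Y$, and $\xi(z)$ agrees with $z_0$ outside $\bigcup_iQ_iD_i(z)$.

\smallskip
\emph{Hausdorff dimension.} Fix an enumeration of $\Gr$, and let $N_i(n)$ be the number of sites among the first $n$ that lie in $Q_iD_i(z)$. The event $v\in Q_iD_i(z)$ has probability at most $|Q_i|p_i\leq\epsilon_i/4$ and depends only on the sites in $S_iQ_i^{-1}v$. It is therefore independent of all but at most $|Q_i|^4$ of the corresponding events for sites $u\in\Gr$. So the variance of $N_i(n)$ is at most $n|Q_i|^5p_i$. By Chebyshev's inequality and \eqref{eq:small},
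\[
\sum_{l\geq0}\Pb\big[N_i(2^l)>\epsilon_i2^{l-1}\big]\leq\sum_{l\geq0}\frac{16|Q_i|^5p_i}{\epsilon_i^22^l}\leq\epsilon_i.
\]
Hence, on an event $\mathscr E$ of probability at least $1-\epsilon$, we have $N_i(n)\leq\epsilon_in$ for all $i$ and $n$. On $\mathscr E$, the points $\xi(z)$ and $z_0$ differ in at most $\epsilon n$ of the first $n$ sites, for every $n$. If $B$ is a ball of diameter $2^{-n}$, it follows that
\[
\Pb\big[\mathscr E\text{ and }\xi(z)\in B\big]\leq2^{\beta(\epsilon)n}k^{-n}\leq2^{-hn}.
\]
Every cover of $Y$ by balls thus satisfies $\sum\operatorname{diam}(B)^h\geq1-\epsilon$. So the Hausdorff dimension of $Y$ is at least $h$.

\smallskip
\emph{Entropy.} Fix a sofic approximation, a number $\eta>0$, and a nonempty finite set $F\subseteq\Gr$. Choose a local function $g\colon A^\Gr\to k$ with
\[
\Pb[g(z)\neq\xi(z)(\one)]\leq\min\{\epsilon/2,\ \eta/(8|F|)\},
\]
and let $R\ni\one$ be a finite set of sites on which it depends. Then $\pi_g(z)|_F$ fails to extend to a point of $Y$ with probability at most $\eta/8$. Also, $g(z)\neq z_0(\one)$ with probability at most $3\epsilon/2$.

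Let $\zeta\colon V_n\to A$ be uniformly random, let $\zeta_0\colon V_n\to k$ be its layer $0$, and put
\[
f(v)=g\big((\zeta(\gamma\cdot v))_{\gamma\in\Gr}\big).
\]
If $v$ is $(R\cup RF)$-proper, then the triple $\big((f(\gamma\cdot v))_{\gamma\in F},\,f(v),\,\zeta_0(v)\big)$ has the same distribution as $\big(\pi_g(z)|_F,\,g(z),\,z_0(\one)\big)$. So for large $n$, the expected proportion of points $v$ whose $F$-pattern does not extend to a point of $Y$ is at most $\eta/4$. The expected proportion with $f(v)\neq\zeta_0(v)$ is at most $2\epsilon$.

By Markov's inequality, with probability at least $1/4$ the map $f$ is an $(\eta,F)$-approximate $Y$-coloring at Hamming distance at most $4\epsilon|V_n|$ from $\zeta_0$. As $\zeta_0$ is uniform on $k^{V_n}$, we get
\[
N_n(\eta,F)\geq\tfrac14\,k^{|V_n|}\,2^{-\beta(4\epsilon)|V_n|}\geq\tfrac14\,2^{h|V_n|}.
\]
The entropy of $Y$ is therefore at least $h$, and the proof of Theorem~\ref{theo:equi} is complete.

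\end{document}
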